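# Coarse logarithms, elimination of integrals and the decidability of asymptotic estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that it is decidable whether an estimate $F\lesssim G$ holds. Here $F$ and $G$ are non-negative expressions in any number of real variables. They are built from semialgebraic functions and their exponentials by sums, products, quotients, powers, logarithms, suprema, infima, integrals and regular series, nested in any order. For this class we thereby solve the problem of automating estimates raised by Tao. If the estimate is true, an implied constant can be computed. If it contains parameters, such as unspecified exponents, the set of parameters for which it holds is semialgebraic and can be computed. No transcendence theory is used. With arbitrary series the problem becomes undecidable.

*2020 Mathematics Subject Classification:* 03B25, 03C10, 03C64, 12J25, 26A12, 26D15

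*Keywords and phrases:* Asymptotic estimates, decidability, real closed valued fields, logarithms, parametric integrals

## Introduction

Much of the routine work in analysis consists of proving inequalities up to a constant factor, uniformly in several variables. Tao [19, 20] has asked for a procedure that determines automatically whether such an estimate is true. He treated positive variables combined by arithmetic operations without subtraction, where the question reduces to linear programming. His further test cases, recorded in [10], include
$$xy\lesssim x\log x+e^y\qquad(x\ge1,\ y\ge0)$$
and
$$\sum_{d=0}^\infty\frac{2d+1}{2h^2\big(1+\frac{d(d+1)}{h^2}\big)\big(1+\frac{d(d+1)}{h^2k^2}\big)^2}\lesssim 1+\log(k^2)\qquad(h,k\ge1).$$
Khaitan and Ganesh [10] verify such estimates by letting a language model guess a decomposition of the domain. Their method is not guaranteed to succeed. Complete procedures are known for linear big-O equations between unspecified functions (Avigad and Donnelly [1]). They are also known for exp-log functions of one variable, given a zero test for constants (Richardson et al. [17]).

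There are two obstacles to a general procedure. First, without integrals and series an estimate is a sentence about the real exponential field. The decision method of Macintyre and Wilkie [14] for this field rests on Schanuel's conjecture (see also Berarducci and Gallinaro [2]). Second, integrals lead out of this structure. The error function is not even definable in $\mathbb R_{\rm an,exp}$ (Van den Dries et al. [8]). Parametric integrals of globally subanalytic functions and their logarithms have been described by Comte, Lion and Rolin [6] and by Cluckers and Miller [4, 5]. These are structure theorems rather than algorithms, and they do not allow unbounded exponentials in the integrand.

We overcome both obstacles. Tao's question is informal, so we fix a class of expressions in Section 1.4. It contains the examples above and is closed under integration and under suprema. Our main result, Theorem 5.2, says that estimates between such expressions are decidable. It also says that the parameters for which an estimate holds form a semialgebraic set, which can be computed.

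For the first obstacle we observe that an estimate sees the logarithm only up to a bounded error. We prove that the theory of real closed valued fields with such a *coarse logarithm* is complete. Coarse logarithms are essentially the left logarithms of S. Kuhlmann [12]. The structure they induce on the value group alone was studied by F.-V. Kuhlmann [11]. Our embedding argument adapts the method of Ressayre [16] and Van den Dries et al. [7].

For the second obstacle we show that, up to a constant, an integral can be replaced by suprema and infima. This is a uniform version of Bertrand's logarithmic tests, which are classical for a single germ (see Hardy [9]). We use iterated logarithms with moving centres, as Lion and Rolin [13] do. We obtain a sequence of upper bounds and a sequence of lower bounds which become comparable after finitely many steps. The algorithm can recognize when this has happened.

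Section 1 contains the background and the definition of expressions. Coarse logarithms are studied in Section 2 and applied to estimates without integrals in Section 3. The integral test is proved in Section 4. Section 5 gives the decision procedure, some applications and its limits.

## 1 Preliminaries

### 1.1 Notations

We write $\mathbb N=\{1,2,\dots\}$ and $\mathbb N_0=\mathbb N\cup\{0\}$. In $[0,\infty]$ we use the conventions $0\cdot\infty=0$, $1/0=\infty$, $1/\infty=0$, $|\log 0|=\log\infty=\infty$ and $a^0=1$. For $r>0$ we set $0^r=0$, $\infty^r=\infty$ and $a^{-r}=1/a^r$.

*Semialgebraic* always means semialgebraic over $\mathbb Q$. Such sets and functions are given by formulas in the language of ordered rings. Integrals are upper Lebesgue integrals, so that no question of measurability arises.

### 1.2 Convex valuations

Let $K$ be a real closed field with a convex subring $\mathcal O$. We write $a\preccurlyeq b$ if $a\in\mathcal Ob$. We write $a\asymp b$ if $a\preccurlyeq b\preccurlyeq a$, and $a\prec b$ if $b\preccurlyeq a$ fails. The class $[a]$ of $a$ modulo $\asymp$ is its **magnitude**. The magnitudes of the non-zero elements of a subfield $E$ form the value group $\Gamma_E$, which we write multiplicatively and order by $\preccurlyeq$. We often use that $[a+b]=\max([a],[b])$ if $[a]\ne[b]$.

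Magnitudes are **independent** over $\Gamma_E$ if no non-trivial product of their rational powers lies in $\Gamma_E$.

**1.1 Fact**

*Let $K,K'$ be real closed fields with proper convex subrings, and let $E$ be a common real closed valued subfield.*

1. *Let $a\in K\setminus E$. If $[a-c]\in\Gamma_E$ for all $c\in E$, then $E(a)$ and its real closure have value group $\Gamma_E$.*
2. *Let $(y_i)$ be positive elements of $K$ whose magnitudes are independent over $\Gamma_E$. Let $E_1$ be the real closure of the field they generate over $E$. Then $\Gamma_{E_1}$ is generated by $\Gamma_E$ and the rational powers of the $[y_i]$. Suppose that $y_i'\in K'$ are positive and that $[y_i]\mapsto[y_i']$ defines an embedding of ordered groups $\Gamma_{E_1}\to\Gamma_{K'}$ over $\Gamma_E$. Then $y_i\mapsto y_i'$ defines an embedding of ordered valued fields $E_1\to K'$ over $E$.*
3. *If $K'$ is $|K|^+$-saturated, then $K$ embeds into $K'$ over $E$ as an ordered valued field.*

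Parts (1) and (2) are standard. For (1), factor polynomials over $E$ into factors $X-c$ and $(X-c)^2+d^2$. Part (3) is the quantifier elimination of Cherlin and Dickmann [3].

**1.2 Definition**

Let $E\subset H$ be subfields of $K$. We call $H$ **pure** over $E$ if for every $a\in H\setminus E$ there is $c\in E$ with $[a-c]\notin\Gamma_E$.

**1.3 Remark**

If $H$ is pure over $E$ and $H'$ is pure over $H$, then $H'$ is pure over $E$.

**Proof:**
Let $a\in H'\setminus H$ and choose $h\in H$ with $[a-h]\notin\Gamma_H$. If $h\in E$ we are done. Otherwise choose $c\in E$ with $[h-c]\notin\Gamma_E$. Then $[a-c]$ is the larger of the distinct magnitudes $[a-h]$ and $[h-c]$. Neither lies in $\Gamma_E$. $\square$

### 1.3 Analytic subfields

Let $M$ be an elementary extension of $\mathbb R_{\rm an,exp}$, the real field with restricted analytic functions and exponentiation. Let $\mathcal O$ be the convex hull of $\mathbb Z$. We call a subfield $E\supset\mathbb R$ **analytic** if it is an elementary substructure of $M$ in the language of $\mathbb R_{\rm an}$. It then contains $e^b$ for $b\in E\cap\mathcal O$, and $\log u$ for positive $u\in E$ with $u\asymp1$. The smallest analytic subfield containing $E$ and $a$ is denoted by $E\langle a\rangle$.

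**1.4 Fact** (see [7, Sections 3–5])

1. *The structure $\mathbb R_{\rm an,exp}$ is o-minimal.*
2. *If $E$ is analytic and $a\in M$, then $\Gamma_{E\langle a\rangle}$ is the divisible hull of $\Gamma_{E(a)}$.*
3. *An analytic subfield that is closed under $\exp$ and $\log$ is an elementary substructure of $M$.*

The following consequence is implicit in [7].

**1.5 Lemma**

*Let $E$ be an analytic subfield that is closed under $\log$. Then some elementary substructure $H\supset E$ of $M$ is pure over $E$.*

**Proof:**
By Zorn's lemma choose $H\supset E$ maximal among the analytic subfields that are closed under $\log$ and pure over $E$. By Fact 1.4(3) it suffices to show that $a:=e^h\in H$ for every $h\in H$. If $a\asymp b$ for a positive $b\in H$, then $h-\log b\in H\cap\mathcal O$, and hence $a\in H$.

Suppose that $[a]\notin\Gamma_H$. By Fact 1.4(2), the positive elements of $H\langle a\rangle$ have the form $ba^qu$ with $b\in H_{>0}$, $q\in\mathbb Q$ and $u\asymp1$. So $H\langle a\rangle$ is closed under $\log$.

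Let $a'\in H\langle a\rangle\setminus H$. The exchange property gives $H\langle a'\rangle=H\langle a\rangle$. Hence $\Gamma_{H(a')}\neq\Gamma_H$ by Fact 1.4(2), and Fact 1.1(1) yields $c\in H$ with $[a'-c]\notin\Gamma_H$. Thus $H\langle a\rangle$ is pure over $H$, and therefore over $E$. This contradicts maximality. $\square$

### 1.4 Expressions and estimates

We fix **parameters** $s=(s_1,\dots,s_m)$, where $m=0$ is allowed. All other variables are called **ordinary**. Implied constants may depend on the parameters but not on the ordinary variables. For $F,G:\mathbb R^m\times\mathbb R^n\to[0,\infty]$ we set
$$\operatorname{Est}(F,G):=\big\{s\in\mathbb R^m\ \big|\ \exists C\in\mathbb N\ \forall x\in\mathbb R^n:\ F(s,x)\le C\,G(s,x)\big\}.$$
We write $F\lesssim G$ if $\operatorname{Est}(F,G)=\mathbb R^m$, and $F\approx G$ if $F\lesssim G\lesssim F$.

**1.6 Definition**

The **expressions** are the terms generated by the following rules. Each denotes a function with values in $[0,\infty]$. Below, $F$ and $G$ are expressions and $t$ is an ordinary variable.

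- (a) $|f|$ and $e^f$, for a semialgebraic function $f:\mathbb R^m\times\mathbb R^n\to\mathbb R$.
- (b) $F+G$, $FG$, $\max(F,G)$, $\min(F,G)$, $1/F$, $\log(1+F)$ and $1+|\log F|$.
- (c) $F^f$, for a semialgebraic function $f$ such that $f(s,-)$ is bounded for every $s$.
- (d) $\sup_{t\in\mathbb R}F$ and $\inf_{t\in\mathbb R}F$.
- (e) $\int_{\mathbb R}F\,dt$.
- (f) $\sum_{t\in\{0,1,2,\dots\}}F$ and $\sum_{t\in\{1,2,4,\dots\}}F$, provided that the series is regular in the sense of Definition 1.7.

An expression is **integral-free** if only (a)–(d) are used.

Characteristic functions of semialgebraic sets and the constant $\infty$ are expressions. Hence suprema, infima, integrals and estimates can be restricted to semialgebraic sets, and these sets may depend on the other variables.

**1.7 Definition**

For a series over $\{0,1,2,\dots\}$ let $a=0$, $I(u)=[u,u+1]$ and $d\nu=du$. For a series over $\{1,2,4,\dots\}$ let $a=1$, $I(u)=[u,2u]$ and $d\nu=du/u$. Suppressing the other variables, set
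$$S^-:=F(a)+\int_a^\infty\inf_{t\in I(u)}F(t)\,d\nu(u),\qquad S^+:=F(a)+\int_a^\infty\sup_{t\in I(u)}F(t)\,d\nu(u).$$
The series is **regular** if $S^+\lesssim S^-$.

**1.8 Remark**

1. We always have $S^-\le\sum_tF\le2S^+$. Indeed, almost every $I(u)$ contains exactly one summation point. Each summation point other than $a$ lies in $I(u)$ for a set of $u$ of measure $1$, respectively $\log2$.
2. A series is regular if $F(t')\lesssim F(t)$ for $t\ge a$ and $t'\in I(t)$. In the first case we then have $\sup_{I(u)}F\lesssim F(0)$ for $u\le1$, and $\sup_{I(u)}F\lesssim F(u)\lesssim\inf_{I(u-1)}F$ for $u\ge1$. The second case is the same, with $u/2$ in place of $u-1$. This criterion allows arbitrarily fast decay and variable upper limits of summation. It covers the series in the introduction.

## 2 Coarse logarithms

**2.1 Definition**

Let $K$ be a real closed field with a convex subring $\mathcal O\ne K$. Given an isomorphism of ordered groups $\ell:\Gamma_K\to(K,+)/\mathcal O$, we call every $z\in\ell[y]$ **a logarithm** of $y\in K\setminus\{0\}$. We call $\ell$ a **coarse logarithm** if $z<y$ whenever $y>\mathcal O$ and $z$ is a logarithm of $y$.

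Let $\mathcal L$ be the language of ordered rings together with $\preccurlyeq$ and the relation "$z$ is a logarithm of $y$". Let $T$ be the $\mathcal L$-theory of these fields with a coarse logarithm.

The theory $T$ is recursively axiomatized. If $y>\mathcal O$ has the logarithm $z$, then $z/2$ is a logarithm of $\sqrt y$. Hence $0<z<2\sqrt y$, and so $z\prec y$.

**2.2 Example**

Let $T_0$ be the theory of real closed fields with an order isomorphism $\exp:(K,+)\to(K_{>0},\cdot)$ such that $\exp x\ge1+x$, and such that every non-empty bounded definable subset of $K$ has a supremum. It is recursively axiomatized and holds in the real exponential field.

Let $K$ be a non-archimedean model of $T_0$, and let $\mathcal O$ be the convex hull of $\mathbb Z$. Since $2\le\exp1\le4$, the function $\exp$ maps $\mathcal O$ onto the positive units of $\mathcal O$. Moreover $\log y\le2\sqrt y$. Hence $\ell[y]:=\log|y|+\mathcal O$ makes $K$ a model of $T$.

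**2.3 Definition**

Let $K$ be a model of $T$. A real closed subfield $E$ is **log-closed** if each non-zero element of $E$ has a logarithm in $E$.

A **chain** over $E$ is a sequence $(y_j)_{j\in\mathbb N_0}$ in $K_{>0}$, together with logarithms $z_{j+1}$ of $y_j$ and elements $c_{j+1}\in E$, such that
$$[y_j]\notin\Gamma_E\quad\text{and}\quad y_{j+1}\asymp z_{j+1}-c_{j+1}\succ1\qquad\text{for all }j\in\mathbb N_0.$$

**2.4 Lemma**

*Let $(y_j)$ be a chain over a log-closed subfield $E$. Let $b\in E\setminus\{0\}$ have the logarithm $w\in E$, and let*
$$p=b\,y_n^{q_n}\cdots y_k^{q_k}\qquad(n\le k,\ q_i\in\mathbb Q,\ q_n\ne0).$$
*Then $p\succ1$ if $w+q_nz_{n+1}>0$, and $p\prec1$ otherwise. In particular the $[y_j]$ are independent over $\Gamma_E$.*

**Proof:**
Let $j\ge1$ and $c\in E$. Since $[z_j-c_j]\notin\Gamma_E$, we have
$$z_j-c=(z_j-c_j)+(c_j-c)\succcurlyeq y_j.$$
Taking $c=0$ gives $y_{j+1}\preccurlyeq z_{j+1}\prec y_j$ for $j\ge1$. Hence $z_{i+1}\prec y_{n+1}$ for $i>n$, whereas $w+q_nz_{n+1}\succcurlyeq y_{n+1}\succ1$. So the logarithm $w+\sum_iq_iz_{i+1}$ of $p$ lies outside $\mathcal O$ and has the sign of $w+q_nz_{n+1}$. $\square$

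**2.5 Theorem**

*Let $K,K'$ be models of $T$ such that $K'$ is $|K|^+$-saturated. Every $\mathcal L$-embedding of a log-closed subfield $E$ of $K$ into $K'$ extends to $K$.*

**Proof:**
By Zorn's lemma we may assume that the embedding does not extend to any larger log-closed subfield. We identify $E$ with its image and show that $E=K$.

We use the following observation. Let $E_1\supset E$ be a real closed subfield of $K$, and let $\iota:E_1\to K'$ be an embedding of ordered valued fields over $E$. Suppose that $\Gamma_{E_1}$ is generated by $\Gamma_E$ and the rational powers of magnitudes $[y_i]$. Suppose also that each $y_i\in E_1$ has a logarithm in $E_1$ which $\iota$ maps to a logarithm of $\iota(y_i)$. Then every non-zero element of $E_1$ has this property. Logarithms are unique modulo $\mathcal O$, so $E_1$ is log-closed and $\iota$ is an $\mathcal L$-embedding. Therefore $E_1=E$.

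**Step 1:** $K$ is pure over $E$.

Otherwise Fact 1.1(1) gives a proper real closed extension of $E$ in $K$ with value group $\Gamma_E$. By Fact 1.1(3) this contradicts the observation.

**Step 2:** Every $z\in E$ is a logarithm of an element of $E$.

Choose positive $y\in K$ and $y'\in K'$ with logarithm $z$, and suppose that $[y]\notin\Gamma_E$. If $b\in E\setminus\{0\}$ has the logarithm $w\in E$, then
$$y\prec b\iff z-w<\mathcal O\iff y'\prec b,$$
and similarly for $\succ$. So $[y]$ and $[y']$ realize the same cut in $\Gamma_E$. By Fact 1.1(2) this contradicts the observation.

**Step 3:** Suppose that $E\ne K$. We construct a chain over $E$ in $K$.

By Step 1 there is $y_0>0$ with $[y_0]\notin\Gamma_E$. Given $y_j$ with $[y_j]\notin\Gamma_E$, let $z_{j+1}$ be a logarithm of $y_j$. By Step 2 we have $z_{j+1}\notin E+\mathcal O$. By Step 1 we can write
$$z_{j+1}=c_{j+1}+\varepsilon_{j+1}y_{j+1}$$
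with $c_{j+1}\in E$, $\varepsilon_{j+1}=\pm1$, $y_{j+1}>\mathcal O$ and $[y_{j+1}]\notin\Gamma_E$.

**Step 4:** We copy the chain to $K'$.

Say that $y'\in K'_{>0}$ *matches* $y_j$ if $[y']$ and $[y_j]$ realize the same cut in $\Gamma_E$. Every $y_j$ has a match by Fact 1.1(3).

Suppose that $y'_{j+1}$ matches $y_{j+1}$, and set $z'_{j+1}:=c_{j+1}+\varepsilon_{j+1}y'_{j+1}$. By Fact 1.1(2), for every $w\in E$ we have $z'_{j+1}-w\succ1$, and $z'_{j+1}-w$ has the sign of $z_{j+1}-w$. As in Step 2, it follows that every positive element with logarithm $z'_{j+1}$ matches $y_j$.

Starting at an arbitrary index and descending, we can therefore copy every finite initial part of the chain. By saturation there is a sequence $(y_j')$ in $K'$ such that, for all $j$, the element $y'_j$ matches $y_j$ and has the logarithm $z'_{j+1}=c_{j+1}+\varepsilon_{j+1}y'_{j+1}$.

This sequence is a chain over $E$, and $z'_j$ realizes the same cut in $E$ as $z_j$. Lemma 2.4, applied to both chains, shows that $[y_j]\mapsto[y_j']$ defines an embedding of ordered groups over $\Gamma_E$. By Fact 1.1(2) we obtain an embedding of the real closure of $E(y_0,y_1,\dots)$. It maps $z_j$ to $z_j'$, which contradicts the observation. $\square$

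**2.6 Corollary**

1. *An $\mathcal L$-isomorphism between log-closed subfields of two models of $T$ preserves the truth of all $\mathcal L$-formulas in these models.*
2. *The theory $T$ is complete and decidable.*

**Proof:**
(1): A submodel is log-closed. So $T$ is model complete by Theorem 2.5 and Robinson's test. The given isomorphism extends to an embedding of the first model into an elementary extension of the second. This embedding is elementary.

(2): The real algebraic numbers form a log-closed subfield of every model, and their $\mathcal L$-structure is always the same. So $T$ is complete by (1). Being recursively axiomatized, it is decidable. $\square$

**2.7 Corollary**

*Given an $\mathcal L$-formula $\varphi(s)$, one can compute a semialgebraic set $A\subset\mathbb R^m$ such that*
$$A=\{s\in\mathbb R^m\mid K\models\varphi(s)\}$$
*for every model $K$ of $T$ with $\mathbb R\subset\mathcal O$.*

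**Proof:**
Let $\Sigma(s)$ consist of the formulas "$p(s)=0$ or $p(s)\asymp1$", where $p$ ranges over the integer polynomials. If $s$ satisfies $\Sigma$, then the real closure of $\mathbb Q(s)$ lies in $\mathcal O$. It is therefore log-closed, and its $\mathcal L$-structure is determined by its ordered field structure.

By Corollary 2.6(1), the truth of $\varphi(s)$ then depends only on the signs of the elements $p(s)$. By compactness, $T\cup\Sigma$ proves $\varphi\leftrightarrow\psi$ for some quantifier-free formula $\psi$ of ordered rings. We find such a $\psi$ by enumerating proofs. Real tuples satisfy $\Sigma$, so $\psi$ defines the desired set. $\square$

## 3 Integral-free estimates

An integral-free expression $F$ has a first-order definition in the language of $T_0$. It thus denotes a function with values in $K_{\ge0}\cup\{\infty\}$ on every model $K$ of $T_0$. We adjoin to $\Gamma_K$ the least element $[0]$ and the greatest element $[\infty]$.

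**3.1 Proposition**

*Given an integral-free expression $F$, one can compute $\mathcal L$-formulas in $(s,x)$ and in $(s,x,y)$ which express*
$$F(s,x)=\infty\qquad\text{and}\qquad F(s,x)\asymp y.$$
*They are correct in every non-archimedean model $K$ of $T_0$, for every $s$ such that the exponents $f(s,-)$ used in rule (c) take their values in $\mathcal O$.*

**Proof:**
We describe $[F]$ by induction on $F$. In rules (b) and (c), the cases where an argument is $0$ or $\infty$ are settled by the conventions of Section 1.1. So let the arguments be positive and finite, and let $z$ be any logarithm of $F$ in the sense of Definition 2.1.

(a): The function $|f|$ is $\mathcal L$-definable. We have $e^f\asymp y$ if and only if $f$ is a logarithm of $y$.

(b): We have $[F+G]=\max([F],[G])$. Products, reciprocals, maxima and minima are clear. If $F\preccurlyeq1$, then $\log(1+F)\asymp F$, since $F/(1+F)\le\log(1+F)\le F$. If $F\succ1$, then $\log(1+F)\asymp z$. Finally $1+|\log F|\asymp1+|z|$.

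(c): Since $f\in\mathcal O$, the element $fz$ is a logarithm of $F^f$.

(d): If $\sup_tF$ is finite, then $F$ takes a value which is at least half of it. Hence $[\sup_tF]$ is the greatest of the magnitudes $[F(t)]$. If $\sup_tF=\infty$, then either $F$ takes the value $\infty$, or these magnitudes have no greatest element. So $[\sup_tF]$ equals $\max_t[F(t)]$ if this maximum exists, and $[\infty]$ otherwise. This is a first-order description. For infima use $\inf_tF=1/\sup_t(1/F)$. $\square$

**3.2 Theorem**

*Let $F,G$ be integral-free expressions.*

1. *The set $\operatorname{Est}(F,G)$ is semialgebraic and can be computed.*
2. *Let $m=0$ and $F\lesssim G$. Then $T_0$ proves $\forall x\,(F\le CG)$ for some $C\in\mathbb N$, and such a $C$ can be computed.*

**Proof:**
By Proposition 3.1 we can compute an $\mathcal L$-formula $\varphi(s)$ which says that $[F(s,x)]\le[G(s,x)]$ for all $x$.

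(1): Let $K$ be an $\aleph_1$-saturated elementary extension of the real exponential field, and let $s\in\mathbb R^m$. Then the exponents $f(s,-)$ take their values in $\mathcal O$.

If $s\in\operatorname{Est}(F,G)$, then $K\models\varphi(s)$ by transfer. Otherwise saturation gives $x\in K^n$ with $F(s,x)>CG(s,x)$ for all $C\in\mathbb N$, and $\varphi(s)$ fails. We conclude by Corollary 2.7.

(2): By the proof of (1), the sentence $\varphi$ holds in one model of $T$. Hence it holds in all of them. The exponents are bounded by an integer on $\mathbb R$, and so in every real closed field.

Suppose that no $C$ works. By compactness there are a non-archimedean model of $T_0$ and a point $x$ in it with $F(x)>CG(x)$ for all $C\in\mathbb N$. By Example 2.2 and Proposition 3.1 this contradicts $\varphi$. So a suitable $C$ exists, and we find one by enumerating proofs from $T_0$. $\square$

## 4 A uniform integral test

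**4.1 Definition**

Given **centres** $c=(c_0,c_1,\dots)$, we define functions of $t$ by
$$z_0=t,\qquad y_0=|t-c_0|,\qquad z_j=\log y_{j-1},\qquad y_j=1+|z_j-c_j|\quad(j\ge1).$$
We set $P_0=1$ and $P_j=y_0\cdots y_{j-1}$. For $r\in\mathbb N$ the function
$$W_{r,c}:=P_r\,y_r^2$$
is a **weight** of depth $r$. It depends only on $c_0,\dots,c_r$. By our conventions $W_{r,c}(c_0)=0$.

For an interval $I=[\alpha,\beta]$ with $\alpha<\beta$ and $c_0\notin I$ we set
$$\mu_0:=\beta-\alpha,\qquad\mu_{j+1}:=\log\Big(1+\frac{\mu_j}{\inf_Iy_j}\Big).$$

**4.2 Remark**

Let $\lambda_j$ be the length of the interval $z_j(I)$. Then $\lambda_j\ge2^{-j}\mu_j$. If none of the functions $z_i-c_i$ with $i<j$ vanishes on $I$, then $\lambda_j=\mu_j$.

**Proof:**
The length $\lambda$ of $y_j(I)$ is at least $\lambda_j/2$. It equals $\lambda_j$ if $z_j-c_j$ has no zero on $I$. We have $\lambda_{j+1}=\log(1+\lambda/\inf_Iy_j)$. Both claims follow by induction, since $\log(1+\theta u)\ge\theta\log(1+u)$ for $0\le\theta\le1$ and $u\ge0$. $\square$

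**4.3 Definition**

Let $F:\mathbb R\to[0,\infty]$ and $N\in\mathbb N$. We set
$$v_j(F):=\sup_{c,I}\Big(\mu_j\inf_{I}(FP_j)\Big),\qquad V_N(F):=\max_{0\le j\le N}v_j(F),$$
$$U_N(F):=\inf_{(c^{r,i})}\ \sup_{t\in\mathbb R}\Big(F(t)\min_{1\le r,i\le N}W_{r,c^{r,i}}(t)\Big).$$
The last infimum is over all choices of $c^{r,i}\in\mathbb R^{r+1}$ for $1\le r,i\le N$.

The sequence $V_N$ increases and the sequence $U_N$ decreases. Each involves only finitely many centres, and $y_j=1+|\log(y_{j-1}e^{-c_j})|$. Hence, if $F$ is an integral-free expression, so are $U_N(F)$ and $V_N(F)$. The definitions also make sense for definable functions in elementary extensions of $\mathbb R_{\rm an,exp}$.

**4.4 Proposition**

*For every Borel function $F:\mathbb R\to[0,\infty]$ we have*
$$2^{-N}V_N(F)\le\int_{\mathbb R}F\,dt\le2^{N+1}N^2\,U_N(F).$$

**Proof:**
Outside a finite set we have $|z_j'|=1/P_j$. Therefore
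$$\int_IF\,dt\ge\inf_I(FP_j)\int_I|z_j'|\,dt\ge\lambda_j\inf_I(FP_j).$$
With Remark 4.2 this gives the first inequality.

The function $z_r$ takes each value at most $2^r$ times. So
$$\int_{\mathbb R}\frac{dt}{W_{r,c}}\le2^r\int_{\mathbb R}\frac{dz}{(1+|z-c_r|)^2}=2^{r+1}.$$
If $B>U_N(F)$, then for suitable centres we have $F\le B\sum_{r,i}1/W_{r,c^{r,i}}$ outside a finite set. This gives the second inequality. $\square$

We show that the two bounds become comparable in every definable family. We first do so at a single point of an elementary extension.

**4.5 Proposition**

*Let $K$ be an elementary extension of $\mathbb R_{\rm an,exp}$, and let $M$ be an elementary extension of $K$. Let $F:K\to[0,\infty]$ be definable in $K$, with $v_j:=v_j(F)<\infty$ for all $j$. Then for every $\tau\in M$ there are a weight $W$ with centres in $K$ and an index $j$ such that*
$$F(\tau)W(\tau)\preccurlyeq v_j.$$

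**Proof:**
If $\tau\in K$ we take $c_0=\tau$. So let $\tau\notin K$. By a $K$-interval we mean an open interval of $M$ with endpoints in $K\cup\{\pm\infty\}$. By o-minimality, a $K$-definable set that contains a point outside $K$ contains a $K$-interval around it.

The case $F(\tau)=0$ is trivial, and $F(\tau)=\infty$ would give $v_0=\infty$. So let $0<F(\tau)<\infty$. We assume that the conclusion fails and derive a contradiction.

**Step 1:** We choose centres $c_j\in K$ such that the values $\eta_j:=y_j(\tau)$ satisfy $[\eta_j]\notin\Gamma_K$. We write $\zeta_j:=z_j(\tau)$.

Suppose that $c_0,\dots,c_{j-1}$ have been chosen. We have $\zeta_0=\tau\notin K$. For $1\le i\le j$ we have $\zeta_i=\log\eta_{i-1}\notin K+\mathcal O$, because $K$ is closed under $\exp$. So on some $K$-interval around $\tau$ none of the functions $z_i-c_i$ with $i<j$ vanishes. On this interval $z_j$ is continuous and strictly monotone. Hence we can write
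$$FP_j=G_j\circ z_j,$$
where $G_j$ is a $K$-definable function on a $K$-interval $J_j$ containing $\zeta_j$. After shrinking $J_j$ we may assume that $G_j$ is positive, finite and monotone. Here and below, monotonicity is meant in the weak sense. By Remark 4.2,
$$(b-a)\inf_{[a,b]}G_j\le v_j\qquad\text{for all }a<b\text{ in }J_j.\tag{1}$$

Let $c_j$ be an endpoint of $J_j$ towards which $G_j$ increases. By (1) we have $|b-\zeta_j|\,G_j(\zeta_j)\le v_j$ for all $b\in M$ between $\zeta_j$ and $c_j$. Hence $c_j\neq\pm\infty$, so $c_j\in K$. Since $\eta_j\asymp|\zeta_j-c_j|$, we obtain
$$\eta_jG_j(\zeta_j)\preccurlyeq v_j.$$

Suppose that $\eta_j\asymp d$ for some $d\in K_{>0}$. With $\log d$ as the next centre we get $y_{j+1}(\tau)\asymp1$. The resulting weight $W$ of depth $j+1$ satisfies $F(\tau)W(\tau)\asymp\eta_jG_j(\zeta_j)\preccurlyeq v_j$, contrary to our assumption. Hence $[\eta_j]\notin\Gamma_K$, and the construction continues.

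The sequence $(\eta_j)$, with the logarithms $\zeta_{j+1}$, is a chain over $K$.

**Step 2:** For every $j\ge1$ there is $k_j\in K$ such that
$$\log G_j(\zeta_j)-k_j\prec\eta_j.\tag{2}$$

Write $G_j(z)=g(1+|z-c_j|)$ for $z\in J_j$. By the choice of $c_j$, the function $g$ is decreasing. Choose a $K$-interval around $\eta_j$, inside the domain of $g$, on which $y^2g(y)$ is monotone. Let $a\ge1$ be its left endpoint. Since $[\eta_j]\notin\Gamma_K$, we have $3a<\eta_j$.

Suppose that $y^2g(y)$ is decreasing on this interval. We apply (1) to the interval corresponding to $y\in[2a,3a]$ and obtain
$$v_j\ge a\,g(3a)\ge\frac{\eta_j^2\,g(\eta_j)}{9a}.$$
Let $W$ be the weight with centres $c_0,\dots,c_j,\log a$. Since $(1+\log u)^2\le4u$ for $u\ge1$, we get
$$F(\tau)W(\tau)=g(\eta_j)\,\eta_j\Big(1+\log\frac{\eta_j}{a}\Big)^2\le\frac{4\eta_j^2\,g(\eta_j)}{a}\le36\,v_j.$$
This contradicts our assumption.

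So $y^2g(y)$ is increasing, and therefore
$$\eta_j^{-2}g(2a)\le g(\eta_j)\le g(2a).$$
Since $\log\eta_j\prec\eta_j$, statement (2) holds with $k_j:=\log g(2a)$.

**Step 3:** Let $E_n:=K\langle\eta_0,\dots,\eta_n\rangle$ and $E:=\bigcup_nE_n$.

By Lemma 2.4 and Fact 1.4(2), the group $\Gamma_{E_n}$ is generated by $\Gamma_K$ and the rational powers of $[\eta_0],\dots,[\eta_n]$. In particular
$$[\eta_{n+1}]\in\Gamma_E\setminus\Gamma_{E_n}.\tag{3}$$
We have $\tau=c_0\pm\eta_0\in E_0$, and $\zeta_j=c_j\pm(\eta_j-1)\in E_j$ for $j\ge1$.

Every positive element of $E$ is the product of an element of $K_{>0}$, of rational powers of finitely many $\eta_j$, and of a positive unit of $E$. Hence $E$ is closed under $\log$. Let $H$ be as in Lemma 1.5. It contains $K$ and $\tau$, so it contains $h:=\log F(\tau)$.

We have $\log G_j(\zeta_j)=h+\zeta_1+\dots+\zeta_j$. For $j\ge1$ set
$$h_j:=k_j-c_j-(\zeta_1+\dots+\zeta_{j-1})\in E_{j-1}.$$
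By (2),
$$h-h_j=\big(\log G_j(\zeta_j)-k_j\big)-(\zeta_j-c_j)\asymp\eta_j.$$

Since $H$ is pure over $E$, there are $n$ and $b\in E_n$ such that $h=b$ or $[h-b]\notin\Gamma_E$. Now
$$\eta_{n+1}\asymp h-h_{n+1}=(h-b)+(b-h_{n+1}),\qquad b-h_{n+1}\in E_n.$$
So $[\eta_{n+1}]$ equals $[h-b]$ or $[b-h_{n+1}]$. Both possibilities contradict (3). $\square$

**4.6 Theorem**

*Let $F:\mathbb R^n\times\mathbb R\to[0,\infty]$ be definable in $\mathbb R_{\rm an,exp}$, and write $F_x=F(x,-)$. There is $N\in\mathbb N$ such that*
$$U_N(F_x)\le N\,V_N(F_x)\qquad\text{for all }x\in\mathbb R^n.$$

**Proof:**
Suppose not. The conditions $U_N(F_x)>NV_N(F_x)$ become stronger as $N$ grows. By compactness they all hold for some point $x$ in some elementary extension $K$. In particular $v_j(F_x)<\infty$ for all $j$.

Let finitely many weights with centres in $K$ be given. Let $N$ be at least their number and at least their depths. By the definition of $U_N$, there is $t\in K$ such that $F_x(t)W(t)>NV_N(F_x)$ for each of these weights $W$.

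By compactness there is $\tau$ in an elementary extension of $K$ such that $F_x(\tau)W(\tau)>NV_N(F_x)$ for all $N$ and all weights $W$ with centres in $K$. This contradicts Proposition 4.5. $\square$

## 5 Deciding estimates

**5.1 Theorem**

*Given an expression $F$, one can compute an integral-free expression $\widetilde F$ with $F\approx\widetilde F$. If $m=0$, the implied constants can be computed as well.*

**Proof:**
We use induction on $F$. All operations of Definition 1.6 respect $\approx$, with explicit constants. For example, suppose that $C^{-1}G\le F\le CG$ and $|f|\le B$, where $B,C\in\mathbb N$. Then
$$\log(1+F)\le C\log(1+G),\qquad1+|\log F|\le C(1+|\log G|),\qquad F^f\le C^BG^f.$$
If $m=0$, a bound $B$ can be found by Tarski's algorithm. So it suffices to treat rules (e) and (f) when they are applied to an integral-free expression $G$.

**Case 1:** $F=\int_{\mathbb R}G\,dt$.

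For $N=1,2,\dots$ we test whether $U_N(G)\lesssim V_N(G)$. Both sides are integral-free, so the test can be carried out by Theorem 3.2 and Tarski's algorithm. By Theorem 4.6, applied with $(s,x)$ in place of $x$, the test succeeds for some $N$.

For this $N$, Proposition 4.4 gives $F\approx V_N(G)$. If $m=0$, Proposition 4.4 and Theorem 3.2(2) provide the constants.

**Case 2:** $F$ is a regular series with summand $G$.

By Case 1 we compute integral-free expressions comparable to $S^-$ and $S^+$. By Remark 1.8(1) and regularity we have $F\approx S^+$. If $m=0$, Theorem 3.2(2) provides the constant in $S^+\lesssim S^-$. $\square$

**5.2 Theorem**

*There is an algorithm which does the following for given expressions $F$ and $G$.*

1. *It computes a semialgebraic description of $\operatorname{Est}(F,G)$. In particular it decides whether $F\lesssim G$.*
2. *If there are no parameters and $F\lesssim G$, it computes $C\in\mathbb N$ with $F\le CG$.*

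**Proof:**
We have $\operatorname{Est}(F,G)=\operatorname{Est}(\widetilde F,\widetilde G)$. Combine Theorems 5.1 and 3.2. $\square$

The side conditions in Definition 1.6 need not be verified in advance. The boundedness in (c) is decided by Tarski's algorithm. The regularity in (f) is decided by Theorem 5.2, beginning with the innermost series.

**5.3 Corollary**

*Let $F,G,H$ be expressions. The following sets are semialgebraic and can be computed.*

1. *The set of $s$ such that $F(s,x)<\infty$ for all $x$. In particular this applies to the set of parameters for which a multiple integral of an expression converges.*
2. *The set of $s$ such that for every $\varepsilon>0$ there is $C$ with $F(s,x)\le C\,H(s,x)^\varepsilon G(s,x)$ for all $x$.*

**Proof:**
(1): By our conventions this set is $\operatorname{Est}\big(1,(1+F)\cdot\frac1{1+F}\big)$.

(2): Regard $\varepsilon$ as a further parameter, apply Theorem 5.2, and eliminate the quantifier over $\varepsilon$ by Tarski's algorithm. $\square$

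Inequalities for an unknown function become decidable whenever they are equivalent to testing conditions that can be written as estimates between expressions. We illustrate this for the Riesz potentials $I_\alpha f(x)=\int_{\mathbb R^n}|x-y|^{\alpha-n}f(y)\,dy$.

**5.4 Corollary**

*Let $\omega$ and $\sigma$ be expressions that denote measurable functions of $x\in\mathbb R^n$ for every $s$. Consider the tuples $(s,\alpha,p,q)$ with $0<\alpha<n$ and $1<p\le q<\infty$ such that $\omega$ and $\sigma$ are locally integrable and, for some $C$,*
$$\|I_\alpha(f\sigma)\|_{L^q(\omega)}\le C\|f\|_{L^p(\sigma)}\qquad\text{for all measurable }f\ge0.$$
*They form a semialgebraic set, which can be computed.*

**Proof:**
Local integrability is covered by Corollary 5.3(1). By Sawyer [18], the inequality holds if and only if
$$\|I_\alpha(\mathbf 1_Q\sigma)\|_{L^q(\omega)}\le C\Big(\int_Q\sigma\Big)^{1/p}\quad\text{and}\quad\|I_\alpha(\mathbf 1_Q\omega)\|_{L^{p'}(\sigma)}\le C\Big(\int_Q\omega\Big)^{1/q'}$$
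for some $C$ and all cubes $Q$, where $p',q'$ are the conjugate exponents. These are estimates between expressions. The centre and the side length of $Q$ are ordinary variables, and $s,\alpha,p,q$ are parameters. $\square$

Some restriction on series is necessary.

**5.5 Proposition**

*If arbitrary series over $\mathbb N_0$ are allowed in Definition 1.6, then it is undecidable whether $F\lesssim1$.*

**Proof:**
Let $P$ be an integer polynomial in $k$ variables, and let
$$F(x):=\sum_{t\in\mathbb N_0^k}e^{-t_1-\dots-t_k}\,\frac{|x|}{1+|x|P(t)^2}.$$
If $P$ has no zero in $\mathbb N_0^k$, then each fraction is at most $1$, and $F$ is bounded. If $P$ has a zero, then the corresponding term is unbounded. The claim follows from Matiyasevich's theorem [15]. $\square$

**5.6 Final remark**

1. Suppose that in rule (a) we allow all functions definable without parameters in the real exponential field. The proof of Theorem 5.1 then works with an oracle for the theory of this field. Conversely, the truth value of any sentence of that theory is such a function. So the enlarged decision problem is Turing equivalent to this theory. The sets of parameters need no longer be semialgebraic, as the estimate $s_1^{\,x}\lesssim e^{s_2x}$ for $x\ge0$ shows.
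2. Subtraction is unrestricted inside the semialgebraic functions of rule (a). We do not treat general cancellation between transcendental terms, oscillatory integrals, or dyadic series that are not regular. The algorithm enumerates proofs, and we give no bound for its running time.
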